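\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\title{\textbf{Exact Wasserstein rates of every order\\ in de Finetti's theorem on a finite alphabet}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\bar X_n$ be the vector of empirical frequencies of an infinite exchangeable sequence on a finite alphabet, and let $\mu$ be its mixing measure. For two letters, Mijoule, Peccati and Swan showed that the $W_1$ distance between $\mu$ and the law of $\bar X_n$ is of order $1/n$ under a smoothness assumption on $\mu$. We treat any number of letters, any distance $W_r$ with $1\le r<\infty$, and any $\mu$. We prove that $nW_r$ always has a limit in $[0,\infty]$, identify this limit, and give a necessary and sufficient condition for it to be finite. For the Euclidean $W_2$ distance its square is the sum of an information term and the second moment of the Voronoi cell of a root lattice, which yields a closed formula for P\'olya urns with any number of colours. We also determine the order of $W_r$ for every mixing measure, through a two-sided estimate valid for each $n$.

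\medskip\noindent
{\it Keywords:} de Finetti's theorem, exchangeability, Wasserstein distances, Wright--Fisher operator, urn models.

\smallskip\noindent
{\it AMS subject classification:} 60F05, 60G09, 49Q22.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview and framework}

Identify an alphabet of $k\ge2$ letters with the canonical basis $e_1,\dots,e_k$ of $\R^k$, and let $\Delta$ be the simplex spanned by these vectors. By de Finetti's theorem, an infinite exchangeable sequence $(X_j)_{j\ge1}$ of letters can be generated by drawing a point $\theta\in\Delta$ from a probability measure $\mu$, and then drawing the $X_j$ independently with $\P[X_j=e_i\mid\theta]=\theta_i$. We call $\mu$ the \emph{mixing measure}, or \emph{prior}. The frequencies $\bar X_n=n^{-1}\sum_{j\le n}X_j$ converge to $\theta$, and we ask how fast their law approaches $\mu$.

Fix any norm $\|\cdot\|$ on $\R^k$ and $r\in[1,\infty)$. Write $\|Y\|_r=(\E\|Y\|^r)^{1/r}$, and let $W_r(Y,Y')$ be the minimum of $\|Y-Y'\|_r$ over all couplings of the laws of $Y$ and $Y'$. When $k=2$ we identify $\Delta$ with $[0,1]$ and use the usual distance.

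For $k=2$ and $r=1$, Mijoule, Peccati and Swan \cite{MPS} proved that
\begin{equation}\label{eq:MPS}
\frac{\E[\theta(1-\theta)]}n\le W_1(\bar X_n,\theta)\le\frac{C_2(\mu)}n
\end{equation}
with an explicit $C_2(\mu)$, provided $\mu$ has a smooth density $p$ with $\int_0^1x(1-x)|p'(x)|\,dx<\infty$. They also showed by examples that every rate $n^{-\delta}$, $\frac12\le\delta\le1$, occurs. Dolera and Favaro \cite{DF} later found a sufficient condition for the rate $1/n$ in Kolmogorov distance, again for two letters.

More is known about P\'olya urns, whose priors are Beta or Dirichlet laws. Bounds of order $1/n$ for two colours go back to Goldstein and Reinert \cite{GR}; see also D\"obler \cite{Do}. Rapin and Swan \cite{RS} recently improved the constant in the $W_1$ bound and obtained a first-order expansion for smooth test functions. Using the explicit laws of the urn, Janson \cite{Ja} showed that the order is $1/n$ for any number of colours and any $r\le\infty$.

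Our aim is to remove at once the restrictions on $k$, on $r$ and on $\mu$ in \eqref{eq:MPS}, and to find the exact asymptotic constant.

\subsection{Main results}

The Euclidean norm is written $|\cdot|$. The letters $c,C$ stand for positive constants that depend only on $k$, $r$ and $\|\cdot\|$. Given $\theta=x$, the covariance matrix of $X_1$ is $\Sigma(x)=\diag(x)-xx^{\mathsf T}$. Let
\[
L\phi(x)=\frac12\sum_{i,j}\Sigma_{ij}(x)\,\partial_{ij}\phi(x)
\]
be the Wright--Fisher operator. The tangent space of the face containing $x$, and its lattice of integer points, are
\[
H_x=\Big\{h\in\R^k:\ \sum_ih_i=0,\ h_i=0\text{ whenever }x_i=0\Big\},\qquad\Lambda_x=H_x\cap\Z^k .
\]

A \emph{displacement} for $\mu$ is a pair $(D,J)$ such that
\begin{equation}\label{eq:disp}
\E[L\phi(\theta)]=\E[\nabla\phi(\theta)\cdot D]+\int\nabla\phi\cdot dJ\qquad\text{for all }\phi\in C^\infty(\R^k).
\end{equation}
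Here $D$ is a random vector in $L^r$, defined jointly with $\theta\sim\mu$. If $r>1$ we require $J=0$. If $r=1$, then $J$ may be any finite $\R^k$-valued measure on $\Delta$ that is singular with respect to $\mu$. The \emph{cost} of the pair is $\|D\|_r+\|J\|$, where $\|J\|$ is the total variation computed with the norm $\|\cdot\|$. We call the displacement \emph{equidistributed} if, conditionally on $\theta$, the vector $D$ lies in $H_\theta$ and is uniform modulo $\Lambda_\theta$. With $\inf\emptyset=\infty$, set
\begin{align*}
I_r(\mu)&=\text{the infimum of the costs of all displacements},\\
K_r(\mu)&=\text{the infimum of the costs of all equidistributed displacements}.
\end{align*}
Thus $I_r(\mu)$ is a negative Sobolev norm of $L^*\mu$.

\begin{thm}\label{thm:main}
For every probability measure $\mu$ on $\Delta$,
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}n\,W_r(\bar X_n,\theta)=K_r(\mu)\in[0,\infty].
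\end{equation}
Moreover $I_r(\mu)\le K_r(\mu)\le I_r(\mu)+C$, and for every $n\ge1$,
\begin{equation}\label{eq:finite}
\frac{c\,\E[1-|\theta|^2]}n\le W_r(\bar X_n,\theta)\le\frac{I_r(\mu)+C\sqrt{1+I_r(\mu)}}n .
\end{equation}
In particular, $W_r(\bar X_n,\theta)=O(1/n)$ if and only if $I_r(\mu)<\infty$.
\end{thm}

Section \ref{sec:explicit} evaluates the limit in several cases. For two letters and a smooth density $p$ it equals $\|U-\rho(\theta)/2\|_r$, where $\rho=(x(1-x)p)'/p$ and $U$ is uniform on $[-\frac12,\frac12]$ and independent of $\theta$. For the P\'olya urn with prior Dirichlet$(\alpha_1,\dots,\alpha_k)$, $A=\sum_i\alpha_i$, and the Euclidean norm, we get
\begin{equation}\label{eq:polya}
\lim_{n\to\infty}n^2\,W_2(\bar X_n,\theta)^2=\frac{A^2-\sum_i\alpha_i^2}{4(A+1)}+\frac{(k-1)(k+2)}{12k}.
\end{equation}

When $I_r(\mu)=\infty$, the rate depends on how well $\mu$ is approximated by priors for which $I_r$ is finite. Define
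\[
\mathcal A_r(\mu,t)=\inf_\nu\big\{W_r(\mu,\nu)+t\,I_r(\nu)\big\},
\]
where $\nu$ ranges over the probability measures on $\Delta$.

\begin{thm}\label{thm:all}
For every probability measure $\mu$ on $\Delta$ and every $n\ge1$,
\[
c\Big(\mathcal A_r(\mu,\tfrac1n)+\frac1n\Big)\le W_r(\bar X_n,\theta)+\frac1n\le C\Big(\mathcal A_r(\mu,\tfrac1n)+\frac1n\Big).
\]
The added terms $1/n$ can be dropped if the constants are allowed to depend on $\E[1-|\theta|^2]$.
\end{thm}

We do not compute $c$ and $C$, and the two theorems do not cover $r=\infty$. For two letters, Proposition \ref{prop:explicit} gives an explicit bound for all $r\le\infty$. At $r=1$ it is less than half of the upper bound in \eqref{eq:MPS}.

As in \cite{MPS}, we first replace $\bar X_n$ by a Gaussian perturbation of $\theta$. This creates errors of order $1/n$, as large as the quantity we want to compute. We show that errors with conditional mean zero can be removed at cost $o(1/n)$ by changing the coupling. A diffusion whose marginals all equal $\mu$ then converts the Gaussian perturbation into a shift by $D/n$. Finally, equidistribution lets us round $\theta+D/n$ to the lattice at no further cost. A uniform variable accounts for the lattice in a similar way in Rio's constants for the one-dimensional central limit theorem \cite{Rio}. Theorem \ref{thm:all} is modelled on the strong converse inequalities of linear approximation theory \cite{DI}.

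Section \ref{sec:not} collects notation and quoted results. Section \ref{sec:general} contains the lower bounds and the Gaussian comparison. Theorem \ref{thm:main} is proved and applied in Section \ref{sec:fast}, and Theorem \ref{thm:all} is proved in Section \ref{sec:slow}.

\section{Definitions and tools}\label{sec:not}

A \emph{face} is the set of points of $\Delta$ with a given support, so the faces partition $\Delta$. We call $\mu$ \emph{regular} if its restriction to each face is absolutely continuous with respect to the Lebesgue measure of that face. We write $Y_n\approx Y_n'$ when $nW_r(Y_n,Y_n')\to0$. The letter $Z$ denotes a standard Gaussian vector of $\R^k$, independent of $\theta$.

The matrix $\sigma(x)=\diag(\sqrt x)-x\sqrt x^{\,\mathsf T}$ satisfies $\sigma\sigma^{\mathsf T}=\Sigma$ on $\Delta$. It has range $H_x$ and is smooth on each face. For nonnegative numbers,
\begin{equation}\label{eq:sqrt}
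|t-s|\le a\sqrt s+b\quad\Longrightarrow\quad|\sqrt t-\sqrt s|\le a+\sqrt b .
\end{equation}
Indeed, if $\delta=|\sqrt t-\sqrt s|>a$, then $(\delta-a)^2\le(\delta-a)(\sqrt t+\sqrt s)\le b$. Now $\sigma(x)$ is a polynomial in $\sqrt x$, and its $i$th row has length at most $\sqrt{x_i}$. Hence, for $x,y\in\Delta$,
\begin{equation}\label{eq:sigma}
y=x+\sigma(x)z+e\quad\Longrightarrow\quad|\sigma(y)-\sigma(x)|\le C\big(|z|+|e|^{1/2}\big).
\end{equation}

We need a particular cell of $\Lambda_x$. Consider a face of dimension $d$ and label its letters $1,\dots,d+1$. For $x$ in this face put $y_i=x_i+\dots+x_{d+1}$, and let $a(x)$ be the matrix with columns
\[
a_i(x)=e_i-\frac1{y_{i+1}}\sum_{j>i}x_je_j,\qquad1\le i\le d .
\]
The first $d$ coordinates identify $H_x$ with $\R^d$ and $\Lambda_x$ with $\Z^d$. In these coordinates $a(x)$ is triangular with unit diagonal. Therefore $Q_x=a(x)[-\frac12,\frac12)^d$ is a fundamental domain of $\Lambda_x$. It has barycentre $0$ and is bounded uniformly in $x$.

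We use the following known facts.
\begin{enumerate}
\item[(a)] If the laws of $Y_n$ and $Y_n'$ converge to $\mu$ in total variation and $Y_n-Y_n'\to0$ in probability, then $g(Y_n)-g(Y_n')\to0$ in probability for every Borel function $g$. This follows from Lusin's theorem. In particular, $Y_n$ and $Y_n'$ lie in the same face with probability tending to one.

\item[(b)] If a weakly continuous curve of probability measures with finite $r$th moments solves $\partial_t\alpha_t+\dv(w_t\alpha_t)=0$, then $W_r(\alpha_0,\alpha_1)\le\int_0^1\|w_t\|_{L^r(\alpha_t)}dt$ for the Euclidean norm. See \cite[Theorem 8.3.1]{AGS}; for $r=1$ use Kantorovich duality.

\item[(c)] A sum of independent centred real variables $\xi_j$ with total variance $1$ is within $C_q(\sum_j\E|\xi_j|^{q+2})^{1/q}$ of the standard normal law in $W_q$, for each $q\ge1$ \cite{Bo}. Consequently, every binomial law is within $C_q$ of the normal law with the same mean and variance.

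\item[(d)] Fix $p\in(0,1)$ and let $s^2=mp(1-p)$. Let $T$ be the sum of a binomial $(m,p)$ variable and an independent uniform variable on $[-\frac12,\frac12)$. Then, with $\Phi$ the normal distribution function,
\[
\P[T\le mp+sz]=\Phi(z)+\frac{1-2p}{6s}(1-z^2)\Phi'(z)+o(1/s)
\]
as $m\to\infty$, uniformly in $z$ \cite[Section XVI.4]{Fe}.

\item[(e)] Let $\lambda$ be a finite positive measure on an open subset of $\R^d$, and $(a_{ij})$ a smooth positive definite matrix field. If $|\int\sum a_{ij}\partial_{ij}\psi\,d\lambda|\le M\|\psi\|_{C^1}$ for some $M$ and all test functions $\psi$, then $\lambda$ is absolutely continuous \cite[Theorem 2.1]{BKR}.

\item[(f)] Let $\lambda$ be a probability measure on $\R^k$, $s$ a bounded Borel matrix field and $b\in L^1(\lambda)$ a Borel vector field. Suppose that $\int(\frac12\sum(ss^{\mathsf T})_{ij}\partial_{ij}\phi+b\cdot\nabla\phi)\,d\lambda=0$ for all test functions $\phi$. Then $dY_t=s(Y_t)\,dB_t+b(Y_t)\,dt$ has a weak solution on $[0,1]$ with $Y_t\sim\lambda$ for every $t$. This is the superposition principle \cite[Theorem 2.5]{Tr}.
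\end{enumerate}

\section{Bounds for an arbitrary prior}\label{sec:general}

\subsection{Preliminaries and lower bounds}

\begin{lma}\label{lem:structure}
Suppose that $\mu$ has a displacement $(D,J)$, and let $v(\theta)=\E[D\mid\theta]$. Then $v(\theta)\in H_\theta$ almost surely, and $\mu$ is regular.
\end{lma}

\begin{proof}
The measure $M=v\mu+J$ satisfies $\int L\phi\,d\mu=\int\nabla\phi\cdot dM$. Let $\psi$ be smooth. The choice $\phi=(\sum_ix_i-1)\psi$ gives $\sum_iM_i=0$. Next take $\phi=\varepsilon\chi(x_i/\varepsilon)\psi$, with $\chi$ smooth, compactly supported, and $\chi'(0)=1$. The $i$th row of $\Sigma(x)$ is $O(x_i)$. So, as $\varepsilon\to0$, we have $L\phi\to0$ and $\nabla\phi\to\one_{\{x_i=0\}}\psi e_i$, pointwise and boundedly on $\Delta$. Thus $M_i$ vanishes on $\{x_i=0\}$. Since $J$ is singular, the first claim follows.

Let $F$ be a face of positive dimension, with support $S$. Put $m(x)=\sum_{i\in S}x_i$ and $\pi(x)=m(x)^{-1}\sum_{i\in S}x_ie_i$. Differentiation gives $\pi'\,\Sigma\,\pi'^{\mathsf T}=m^{-1}\Sigma\circ\pi$. Let now $\chi\ge0$ be smooth, zero near $0$, with $\chi(1)=1$. For a test function $\psi$ on $F$, the function $\phi=m\chi(m)\,\psi\circ\pi$ satisfies
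\[
L\phi=\chi(m)\,(L\psi)\circ\pi+O(\|\psi\|_{C^1}),\qquad\nabla\phi=O(\|\psi\|_{C^1}).
\]
The operator $L$ is elliptic on $F$. By (e), the image of $\chi(m)\mu$ under $\pi$ is absolutely continuous on $F$. This image dominates the restriction of $\mu$ to $F$.
\end{proof}

Let $U$ be uniform on $Q_\theta$ given $\theta$. By the lemma, $(v(\theta)+U,J)$ is an equidistributed displacement. Hence
\begin{equation}\label{eq:IK}
I_r(\mu)\le K_r(\mu)\le I_r(\mu)+C .
\end{equation}

\begin{prop}\label{prop:lower}
For every $\mu$, the lower bound in \eqref{eq:finite} holds, and
\[
\liminf_{n\to\infty}nW_r(\bar X_n,\theta)\ge K_r(\mu).
\]
\end{prop}

\begin{proof}
The first claim follows, as in \cite{MPS}, from a quadratic test function: $|x|^2$ is Lipschitz on $\Delta$, and $\E|\bar X_n|^2-\E|\theta|^2=\E[1-|\theta|^2]/n$.

For the second, suppose that $nW_r(\bar X_n,\theta)\to\ell<\infty$ along a subsequence. Write optimal couplings as $(\theta^n,\theta^n+D_n/n)$, with $\theta^n\sim\mu$. After a further extraction, Skorokhod's theorem lets us assume that $(\theta^n,D_n)\to(\theta,D)$ almost surely. If $r>1$, then $\|D\|_r\le\ell$ and $\|D_n-D\|_1\to0$. If $r=1$, dominated convergence applied to $\|D_n\|-\|D_n-D\|$ gives $\|D_n-D\|_1\to\ell-\|D\|_1$.

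Let $T$ be an independent uniform variable on $[0,1]$. Set $\zeta_n=\theta^n+TD_n/n\in\Delta$ and $J_n=\E[(D_n-D);\,\zeta_n\in\cdot\,]$. For smooth $\phi$,
\[
n\big(\E\phi(\bar X_n)-\E\phi(\theta)\big)=\E[\nabla\phi(\zeta_n)\cdot D]+\int\nabla\phi\cdot dJ_n .
\]
The left side tends to $\E[L\phi(\theta)]$ by Taylor's formula. Take a weak limit point of $(J_n)$, with Lebesgue decomposition $w\mu+J$. Then $(D+w(\theta),J)$ is a displacement of cost at most $\ell$. In particular $\mu$ is regular.

It remains to check equidistribution. For each $M$,
\[
\P\big[\theta^n_i=0,\ 0<|D_{n,i}|<M\big]\le\P\big[0<n\bar X_{n,i}<M\big]\longrightarrow0 .
\]
Together with (a), this gives $D\in H_\theta$. Then $w(\theta)\in H_\theta$ as well, by Lemma \ref{lem:structure}. Fix a face $F$. For $x\in F$, each nontrivial character of $H_x/\Lambda_x$ has the form $h\mapsto e^{2\pi\mathrm i\,m\cdot h}$, with $m\in\Z^k$ not orthogonal to $H_x$. Let $g$ be a bounded Borel function vanishing outside $F$. Since $n\theta^n+D_n\in\Z^k$,
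\[
\E\big[g(\theta)e^{2\pi\mathrm i\,m\cdot D}\big]=\lim_n\E\big[g(\theta^n)e^{-2\pi\mathrm i\,n\,m\cdot\theta^n}\big]=0,
\]
by (a), regularity and the Riemann--Lebesgue lemma. So $D$ is conditionally uniform modulo $\Lambda_\theta$, and the same holds for $D+w(\theta)$.
\end{proof}

\subsection{Comparison with a Gaussian perturbation of the prior}

We split the multinomial law into successive binomials and smooth each by a uniform variable. This is a standard device; see for instance \cite{Ca}.

\begin{prop}\label{prop:gauss}
There is a matrix field $\tilde\sigma$, smooth on each face and with $\tilde\sigma\tilde\sigma^{\mathsf T}=\Sigma$, for which the following holds. One can construct $S_n$ and $U_n$ that are, given $\theta$, respectively multinomial $(n,\theta)$ and uniform on $Q_\theta$, with
\begin{equation}\label{eq:gauss}
S_n+U_n=n\theta+\sqrt n\,\tilde\sigma(\theta)Z+R_n,\qquad\|R_n\|_{2r}\le C .
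\end{equation}
Moreover $R_n$ converges in $L^r$ to a vector $R\in H_\theta$ with $\E[R\mid\theta]=0$.
\end{prop}

\begin{proof}
Condition on $\theta=x$, use the notation of Section \ref{sec:not}, and put $p_i=x_i/y_i$. Start from $N_1=n$. For $i=1,\dots,d$, let $T_i$ be the increasing function of $Z_i$ whose law, given $N_i$, is that of $T$ in (d) with $(m,p)=(N_i,p_i)$. Write $T_i=s_i+u_i$ with $s_i\in\Z$ and $u_i\in[-\frac12,\frac12)$, and set $N_{i+1}=N_i-s_i$. Then $S_n=\sum_{i\le d}s_ie_i+N_{d+1}e_{d+1}$ is multinomial, and $U_n=\sum_iu_ia_i(x)$ is uniform on $Q_x$.

Revealing $s_1,\dots,s_d$ in turn gives the martingale decomposition
\[
S_n-nx=\sum_{i\le d}(s_i-N_ip_i)\,a_i(x).
\]
Define $\tilde\sigma(x)z=\sum_{i\le d}\sqrt{y_ip_i(1-p_i)}\,z_ia_i(x)$. Taking covariances in the decomposition shows that $\tilde\sigma\tilde\sigma^{\mathsf T}=\Sigma$. The identity in \eqref{eq:gauss} holds with
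\begin{gather*}
R_n=\sum_{i\le d}\Big(E_i+\big(\sqrt{N_i}-\sqrt{ny_i}\big)\sqrt{p_i(1-p_i)}\,Z_i\Big)a_i(x),\\
E_i=T_i-N_ip_i-\sqrt{N_ip_i(1-p_i)}\,Z_i .
\end{gather*}
Monotone couplings are optimal on the line, so (c) bounds every moment of $E_i$, uniformly in $n$ and $x$. As $N_i$ is binomial $(n,y_i)$, (c) and \eqref{eq:sqrt} do the same for $\sqrt{N_i}-\sqrt{ny_i}$. This proves the bound on $R_n$.

Now fix $x$ and $Z$. Inverting (d) shows, by induction on $i$, that $(N_i-ny_i)/\sqrt n$ converges and that $E_i\to(1-2p_i)(Z_i^2-1)/6$. Hence $R_n$ converges pointwise, and therefore in $L^r$. Finally, $R_n\in H_\theta$, and $\E[R_n\mid\theta]=0$ by \eqref{eq:gauss}.
\end{proof}

Put $G_\mu(h)=W_r(\theta+h\sigma(\theta)Z,\theta)$. Proposition \ref{prop:gauss} implies
\begin{equation}\label{eq:G}
\big|W_r(\bar X_n,\theta)-G_\mu(n^{-1/2})\big|\le\frac Cn .
\end{equation}
For $k=2$ and $r=1$ this is \cite[Proposition 3.2]{MPS}.

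\section{The rate $1/n$ and its constant}\label{sec:fast}

\subsection{Two coupling estimates}

For a regular prior, a perturbation of size $1/n$ matters only through its conditional mean.

\begin{lma}\label{lem:mean}
Let $\mu$ be regular, and let $s$ be one of the matrix fields $0,\sigma,\tilde\sigma$. Let $R,R'\in H_\theta$ be random vectors in $L^r$, possibly dependent on $Z$, with $\E[R\mid\theta]=\E[R'\mid\theta]$. Then
\[
\theta+\frac{s(\theta)Z}{\sqrt n}+\frac Rn\ \approx\ \theta+\frac{s(\theta)Z}{\sqrt n}+\frac{R'}n .
\]
\end{lma}

\begin{proof}
We may use the Euclidean norm. After conditioning, we may also assume that $\mu$ is carried by one face, and work in its affine hull. Given $\delta>0$, choose tangent vectors $V,V'$ that take finitely many values and are within $\delta$ of $R,R'$ in $L^r$. Set
\[
Y_{n,t}=\theta+\frac{s(\theta)Z}{\sqrt n}+\frac{(1-t)V+tV'}n .
\]
As $t$ varies, these laws solve the continuity equation with velocity $n^{-1}\E[V'-V\mid Y_{n,t}]$. By (b),
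\begin{equation}\label{eq:vel}
nW_r(Y_{n,0},Y_{n,1})\le\int_0^1\big\|\E[V'-V\mid Y_{n,t}]\big\|_r\,dt .
\end{equation}
The conditional law of $\theta$ given $(Z,V,V')$ has a density, because $Z$ is independent of $\theta$ and $(V,V')$ takes finitely many values. For fixed $(Z,V,V')$, the map $\theta\mapsto Y_{n,t}$ tends to the identity in $C^1$ on compact subsets of the face. The images of a density under such maps converge to it in total variation. This follows by a change of variables for continuous densities with compact support, and by approximation in general.

Thus $(Y_{n,t},V,V')\to(\theta,V,V')$ in total variation. Since $V'-V$ is bounded, the right side of \eqref{eq:vel} tends to $\|\E[V'-V\mid\theta]\|_r\le2\delta$. Returning from $V,V'$ to $R,R'$ costs another $2\delta$.
\end{proof}

Next we exchange the Gaussian perturbation for a drift.

\begin{prop}\label{prop:drift}
Let $(D,J)$ be a displacement of cost $\ell$, and $v(\theta)=\E[D\mid\theta]$.
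\begin{enumerate}
\item[(i)] For every $n$, $\ nG_\mu(n^{-1/2})\le\ell+C\sqrt{1+\ell}$.
\item[(ii)] The laws of $\theta+v(\theta)/n$ and $\theta+\sigma(\theta)Z/\sqrt n$ have couplings whose difference $\xi_n/n$ satisfies
\begin{equation}\label{eq:xi}
\xi_n\to0\ \text{ in probability},\qquad\limsup_n\|\xi_n\|_r\le\|J\| .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1: a diffusion with constant marginals.} Let $\lambda$ be the variation measure of $J$ for the norm $\|\cdot\|$. Choose a Borel set $E\subset\Delta$ with $\mu(E)=1$ and $\lambda(E)=0$, taking $E=\Delta$ if $J=0$. Let $\mu'$ be the probability measure proportional to $\mu+\varepsilon\lambda$, where $\varepsilon>0$ is so small that $\mu'(\Delta\setminus E)\le n^{-2}$. Put $b=v$ on $E$, and $b=\varepsilon^{-1}dJ/d\lambda$ elsewhere. Then \eqref{eq:disp} reads
\[
\int(\one_EL\phi-b\cdot\nabla\phi)\,d\mu'=0 .
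\]
By (f), there are a Brownian motion $B$ and a continuous process $Y$, with $Y_t\sim\mu'$ for $0\le t\le1$, such that
\begin{equation}\label{eq:Y}
Y_t=Y_0+\frac{\sigma(Y_0)B_t}{\sqrt n}+\frac{M_t-\Gamma_t}n,
\end{equation}
where
\[
M_t=\sqrt n\int_0^t\big(\one_E(Y_s)\sigma(Y_s)-\sigma(Y_0)\big)\,dB_s,\qquad\Gamma_t=\int_0^tb(Y_s)\,ds .
\]
These objects depend on $n$. A star will denote the supremum of the norm over $[0,1]$. Minkowski's inequality gives $\|\Gamma^*\|_r\le\ell$. By \eqref{eq:sigma} and \eqref{eq:Y},
\begin{equation}\label{eq:dom}
\sqrt n\,\sup_t|\sigma(Y_t)-\sigma(Y_0)|\le C\big(B^*+\sqrt{M^*}+\sqrt{\Gamma^*}\big).
\end{equation}
The indicator in $M$ matters only if $r=1$, and removing it then changes $M^*$ by at most $Cn^{-1/2}$ in $L^2$. The Burkholder--Davis--Gundy inequality now yields $\|M^*\|_{2r}\le C(1+\|M^*\|_{2r}^{1/2}+\sqrt\ell)$. The left side is finite, so
\begin{equation}\label{eq:M}
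\|M^*\|_{2r}\le C\sqrt{1+\ell}.
\end{equation}
For $j=0,1$, let $\theta^j=Y_j$ if $Y_j\in E$, and let $\theta^j$ be an independent draw from $\mu$ otherwise. Then $\theta^j\sim\mu$, the point $\theta^0$ is independent of $B$, and
\begin{equation}\label{eq:ends}
\theta^1+\frac{\Gamma_1}n=\theta^0+\frac{\sigma(\theta^0)B_1}{\sqrt n}+\frac{M_1+\eta_n}n .
\end{equation}
Here $\eta_n=0$ if $r>1$, and $\|\eta_n\|_1\le C/n$ if $r=1$. Part (i) follows.

\textbf{Step 2: the martingale term.} By \eqref{eq:Y} and \eqref{eq:M}, $\sup_t|Y_t-\theta^0|\to0$ in probability. Fix $t$. By (a), $Y_t$ and $\theta^0$ lie in the same face with probability tending to one. Writing $\sigma'$ for the derivative of $\sigma$ along that face, we deduce from \eqref{eq:Y} that
\[
\sqrt n\big(\sigma(Y_t)-\sigma(Y_0)\big)-\sigma'(\theta^0)[\sigma(\theta^0)B_t]\longrightarrow0\quad\text{in probability}.
\]
By \eqref{eq:sigma}, $|\sigma'(x)[\sigma(x)z]|\le C|z|$. Together with \eqref{eq:dom}, this shows that the supremum over $t$ of the last display is tight. Its $L^2(dt)$ norm therefore tends to $0$ in probability. It follows that $M_1-R\to0$ in probability, where
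\[
R=\int_0^1\sigma'(\theta^0)[\sigma(\theta^0)B_t]\,dB_t .
\]
By \eqref{eq:M}, the convergence also holds in $L^r$. The law of $(\theta^0,B_1,R)$ does not depend on $n$. Also $R\in H_{\theta^0}$ and $\E[R\mid\theta^0]=0$. Lemmas \ref{lem:structure} and \ref{lem:mean}, applied to \eqref{eq:ends}, give
\begin{equation}\label{eq:step2}
\theta^1+\frac{\Gamma_1}n\ \approx\ \theta+\frac{\sigma(\theta)Z}{\sqrt n}.
\end{equation}

\textbf{Step 3: the drift term.} Write
\[
\Gamma_1-v(\theta^1)=\int_0^1\big((\one_Ev)(Y_t)-v(\theta^1)\big)\,dt+\int_0^1(\one_{\Delta\setminus E}\,b)(Y_t)\,dt .
\]
The first integrand tends to $0$ in probability, by (a). Its $r$th power is uniformly integrable, because $\one_E\mu'\le\mu$. So the first integral tends to $0$ in $L^r$.

The second integral vanishes if $r>1$, and in any case has $L^1$ norm at most $\|J\|$. Given $\delta>0$, take a compact set $E_0\subset\Delta\setminus E$ with $\lambda(\Delta\setminus E_0)<\delta$. The times at which $Y_t\notin E_0$ contribute at most $\delta$ in $L^1$. Since $\theta^0$ is almost surely at positive distance from $E_0$, the probability that $Y$ visits $E_0$ tends to $0$. So the second integral tends to $0$ in probability.

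Thus $\Gamma_1-v(\theta^1)$ satisfies \eqref{eq:xi}. Gluing with the couplings in \eqref{eq:step2} proves (ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The upper bound in \eqref{eq:finite} follows from \eqref{eq:G} and Proposition \ref{prop:drift}(i). In view of \eqref{eq:IK} and Proposition \ref{prop:lower}, it remains to prove that
\begin{equation}\label{eq:goal}
\limsup_nnW_r(\bar X_n,\theta)\le\|D\|_r+\|J\|
\end{equation}
for every equidistributed displacement $(D,J)$. By Lemma \ref{lem:structure}, $\mu$ is regular.

There is a unique decomposition
\[
n\theta+D=N+U,\qquad N\in\Z^k,\quad U\in Q_\theta .
\]
By equidistribution, $U$ is uniform on $Q_\theta$ given $\theta$, for every $n$. Lemma \ref{lem:mean} gives $(N-D)/n=\theta-U/n\approx\theta$. Hence
\begin{equation}\label{eq:N}
nW_r(N/n,\theta)\le\|D\|_r+o(1).
\end{equation}

We now compare $N$ with a multinomial vector. By Lemma \ref{lem:mean} and Proposition \ref{prop:gauss},
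\[
\frac{N+U}n=\theta+\frac Dn\approx\theta+\frac{v(\theta)}n,\qquad\frac{S_n+U_n}n\approx\theta+\frac{\sigma(\theta)Z}{\sqrt n}.
\]
Glue these couplings with those of Proposition \ref{prop:drift}(ii). This places $(\theta,N,U)$ and a copy $(\theta',S',U')$ of $(\theta,S_n,U_n)$ on one probability space, in such a way that
\[
\xi_n=(N+U)-(S'+U')
\]
satisfies \eqref{eq:xi}. In particular $\theta-\theta'\to0$ in probability. By (a), the two points share a face with probability tending to one, and $a(\theta)-a(\theta')\to0$ in probability.

Write $U=a(\theta)u$ and $U'=a(\theta')u'$, where $u$ and $u'$ are uniform on the centred unit cube. Then
\[
N-S'=a(\theta)(u'-u)+o_{\P}(1).
\]
Use the coordinates in which $a(\theta)$ is triangular. The first coordinate of the left side is an integer equal to $u_1'-u_1+o_\P(1)$. Since $\P[|u_1'-u_1|>1-\delta]\le2\delta$, this integer vanishes with probability tending to one. Hence $u_1'-u_1\to0$ in probability. Repeating the argument for each coordinate gives $\P[N\ne S']\to0$.

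Finally, $\|N-S'\|\le\|\xi_n\|+C\one_{\{N\ne S'\}}$, so $\limsup_n\|N-S'\|_r\le\|J\|$. As $S'/n$ has the law of $\bar X_n$, this and \eqref{eq:N} prove \eqref{eq:goal}. \qed

\subsection{Explicit constants and application to P\'olya urns}\label{sec:explicit}

\begin{cor}\label{cor:quad}
For the Euclidean norm, and with $d=\dim H_\theta$,
\[
\lim_{n\to\infty}n^2W_2(\bar X_n,\theta)^2=I_2(\mu)^2+\E\Big[\frac{d(d+3)}{12(d+1)}\Big].
\]
\end{cor}

\begin{proof}
We have $\E|D|^2=\E|v(\theta)|^2+\E|D-v(\theta)|^2$. If $D$ is equidistributed, then $D-v(\theta)$ is conditionally uniform modulo $\Lambda_\theta$. Its second moment is smallest when it is uniform on the Voronoi cell of $\Lambda_\theta$. That cell is centred, so by Lemma \ref{lem:structure} this choice is available for every $v$ coming from a displacement. The lattice $\Lambda_\theta$ is the root lattice $A_d$. The mean squared norm over its Voronoi cell is $\frac d{12}+\frac d{6(d+1)}$ \cite[Chapter 21]{CS}.
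\end{proof}

The hypothesis of \eqref{eq:MPS} has a direct analogue. Suppose that $\mu$ has a $C^1$ density $p$ on the interior of $\Delta$, and that $\tau=\Sigma\nabla p/p$ belongs to $L^r(\mu)$. Then \eqref{eq:disp} holds with $J=0$ and
\begin{equation}\label{eq:score}
D=v(\theta),\qquad v_i(x)=-\tfrac12\big(\tau_i(x)+1-kx_i\big).
\end{equation}
This is an integration by parts. There is no boundary term, because smooth cutoffs $\chi_\varepsilon=\prod_i\chi(x_i/\varepsilon)$, with $\chi=0$ near $0$ and $\chi=1$ on $[1,\infty)$, satisfy $\Sigma\nabla\chi_\varepsilon\to0$ boundedly. Such priors therefore have rate $1/n$ in $W_r$.

\begin{cor}
For the Dirichlet prior, \eqref{eq:polya} holds.
\end{cor}

\begin{proof}
Here \eqref{eq:score} gives $v(x)=(Ax-\alpha)/2$, the gradient of a polynomial. Testing \eqref{eq:disp} with that polynomial shows that every displacement satisfies $\E[v(\theta)\cdot D]=\E|v(\theta)|^2$. By the Cauchy--Schwarz inequality,
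\[
I_2(\mu)^2=\E|v(\theta)|^2=\sum_i\frac{\alpha_i(A-\alpha_i)}{4(A+1)} .
\]
Apply Corollary \ref{cor:quad} with $d=k-1$.
\end{proof}

\begin{cor}
Let $k=2$. The limit \eqref{eq:limit} is finite if and only if the restriction of $\mu$ to $(0,1)$ has a density $p$ such that $q=x(1-x)p$ satisfies the following condition: for $r=1$, $q$ has bounded variation; for $r>1$, $q$ is absolutely continuous and $\rho=q'/p\in L^r(\mu)$. In that case, with $U$ uniform on $[-\frac12,\frac12]$,
\[
K_r(\mu)=\Big(\int_0^1\E\big|U-\tfrac12\rho(x)\big|^r\,p(x)\,dx\Big)^{1/r}+\frac12\|d^sq\|,
\]
where $d^sq$ is the singular part of $dq$.
\end{cor}

\begin{proof}
Equation \eqref{eq:disp} says that the distributional derivative of $x(1-x)\mu$ is $-2(v\mu+J)$. If $q$ has bounded variation, then $q(0+)=q(1-)=0$ because $p$ is integrable, and $q'=0$ almost everywhere on $\{q=0\}$. This gives the criterion, with $v=-\rho/2$ and $J=-d^sq/2$.

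A real variable that is uniform modulo $1$ has a density bounded by $1$. Among such densities with mean $v$, that of $v+U$ minimizes the integral of any convex function. To see this, subtract from the function its chord over $[v-\frac12,v+\frac12]$; the result is nonpositive on that interval and nonnegative outside.
\end{proof}

For two letters, a separate elementary argument gives explicit constants for each $n$.

\begin{prop}\label{prop:explicit}
Let $k=2$ and $1\le r\le\infty$. Suppose that $\mu$ has a locally absolutely continuous density $p$ on $(0,1)$, with $\tau=x(1-x)p'/p\in L^r(\mu)$. Then
\[
W_r(\bar X_n,\theta)\le c_r\,\frac{1+\|\tau(\theta)\|_r}{n+1},\qquad c_r=(r+1)^{-1/r},\quad c_\infty=1 .
\]
\end{prop}

The constant of \cite{MPS} satisfies $C_2(\mu)>1+\|\tau(\theta)\|_1$, while $c_1=\frac12$.

\begin{proof}
Let $S_m=m\bar X_m$, and let $\nu_m$ be the law of $(S_m+V)/(m+1)$, with $V$ independent and uniform on $[0,1]$. On $\{S_m=j\}$, cut the interval $[\frac j{m+1},\frac{j+1}{m+1}]$ at $\frac{j+1}{m+2}$. Draw $\zeta$ uniformly from the left piece if $X_{m+1}=0$, and from the right piece otherwise. Since $\P[X_{m+1}=1\mid S_{m+1}]=S_{m+1}/(m+1)$, the law of $\zeta$ is $\nu_{m+1}$.

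Given $S_m=j$, the right piece has relative length $\frac{j+1}{m+2}$ and probability $\E[\theta\mid S_m=j]$. Integrating the derivative of $x^{j+1}(1-x)^{m-j+1}p(x)$ over $(0,1)$ shows that these two numbers differ by $\E[\tau(\theta)\mid S_m=j]/(m+2)$. So the conditional quantile functions of $\zeta$ and $(j+V)/(m+1)$ differ by a tent function of height $|\E[\tau(\theta)\mid S_m=j]|/((m+1)(m+2))$. By Jensen's inequality,
\[
W_r(\nu_m,\nu_{m+1})\le\frac{c_r\|\tau(\theta)\|_r}{(m+1)(m+2)} .
\]
Sum over $m\ge n$, and use $\nu_m\to\mu$ with the lower semicontinuity of $W_r$. Finally, the law of $\bar X_n$ is within $\|V-\bar X_n\|_r/(n+1)\le c_r/(n+1)$ of $\nu_n$.
\end{proof}

\section{The order of convergence for every prior}\label{sec:slow}

Theorem \ref{thm:all} rests on two propositions. The first says that $G_\mu$ at one scale controls $G_\mu$ at all smaller scales. As in the linear theory, we divide Fourier multipliers. To make this work in $W_r$, we smooth with a heavy-tailed kernel that dominates all the kernels produced by the division.

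\begin{prop}\label{prop:scales}
For $0<s\le h\le1$, one has $G_\mu(s)\le C(G_\mu(h)+h^2)$.
\end{prop}

\begin{proof}
Put $\varepsilon=G_\mu(h)+h^2$. Let $\gamma_t$ be the law of $\sqrt t\,Z$, so that $\gamma_0$ is a Dirac mass.

\textbf{Step 1: a lift that turns the perturbation into a convolution.} Let $\pi(y)=\chi(|y|)(y_i^2/|y|^2)_{i\le k}$, where $\chi:(0,\infty)\to[0,1]$ is smooth, compactly supported and equal to $1$ near $2$. Define
\[
\Pi(y)=\big(\pi(hy),\,h^2y\big)\in\R^{2k}.
\]
Let $\mathsf d(\alpha,\alpha')$ be the Euclidean $W_r$ distance between the images of $\alpha$ and $\alpha'$ under $\Pi$. The second derivatives of $\pi$ are bounded, so
\begin{equation}\label{eq:Pi}
|\Pi(y+z)-\Pi(y'+z)|\le C(1+|z|)\,|\Pi(y)-\Pi(y')| .
\end{equation}
Thus convolution with a probability measure $\beta$ multiplies $\mathsf d$ by at most $C(\int(1+|z|)^rd\beta)^{1/r}$.

Let $\xi_i=\pm2\sqrt{\theta_i}/h$, with independent fair signs, and let $\varrho$ be the law of $\xi$. Then $\pi(h\xi)=\theta$, and $\pi'(h\xi)$ equals $\sigma(\theta)$ up to the signs of its columns. By Taylor's formula,
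\begin{equation}\label{eq:lift}
W_r\big(\pi(h\xi+sZ),\,\theta+s\sigma(\theta)Z\big)\le Cs^2 .
\end{equation}
It is therefore enough to prove that $\mathsf d(\varrho*\gamma_t,\varrho)\le C\varepsilon$ for $0<t\le1$.

\textbf{Step 2: the case $t=1$.} Let $\eta=\xi+Z$. By \eqref{eq:lift}, we can build $\theta'\sim\mu$ from $\pi(h\eta)$ and independent randomness, with $\|\pi(h\eta)-\theta'\|_r\le C\varepsilon$. The sign vector of $\eta$ is uniform and independent of $\theta'$. Hence $\xi_i'=2\operatorname{sign}(\eta_i)\sqrt{\theta_i'}/h$ defines a vector with law $\varrho$.

Put $V=\eta-\xi'$. Since $|h\xi|=2$, we have $\big|h|\eta_i|-2\sqrt{\pi_i(h\eta)}\big|\le Ch|Z|$, and so
\[
h^2|V|^2\le C\big(|\pi(h\eta)-\theta'|+h^2|Z|^2\big).
\]
Let $\zeta=\xi'+TV$, with $T$ independent and uniform on $[0,1]$, and let $\bar\varrho$ be its law. Taylor's formula gives $|\Pi'(\zeta)V|\le|\pi(h\eta)-\theta'|+Ch^2(1+|V|^2)$. Therefore
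\begin{equation}\label{eq:V}
\E|\Pi'(\zeta)V|^r\le C\varepsilon^r .
\end{equation}
Integration along the segment from $\xi'$ to $\eta$ yields $\mathsf d(\varrho*\gamma_1,\varrho)+\mathsf d(\bar\varrho,\varrho)\le C\varepsilon$, as well as
\begin{align*}
\varrho*\gamma_1-\varrho&=-\dv J_1,&J_1&=\E[V;\ \zeta\in\cdot\,],\\
\bar\varrho-\varrho&=-\dv J_2,&J_2&=\E[(1-T)V;\ \zeta\in\cdot\,].
\end{align*}

\textbf{Step 3: smoothing.} Let $(q_j)_{j\ge1}$ be probability weights proportional to $j^{-2r-2}$. Set $\kappa_0=\sum_jq_j\gamma_{j-1}$ and $\kappa=\kappa_0*\gamma_1$. The density $\kappa(z)$ is bounded above and below by constant multiples of $(1+|z|)^{-k-4r-2}$. Consequently
\begin{equation}\label{eq:kappa}
\kappa*\kappa\le C\kappa,\qquad c\kappa\le\kappa*\gamma_t\le C\kappa\quad(0\le t\le1).
\end{equation}
Step 2 and \eqref{eq:Pi} give $\mathsf d(\varrho*\gamma_j,\varrho)\le Cj^{3/2}\varepsilon$. Mixing the couplings gives $\mathsf d(\varrho*\kappa,\varrho)\le C\varepsilon$. By \eqref{eq:Pi} again, $\alpha=\bar\varrho*\kappa$ satisfies
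\[
\mathsf d(\alpha,\varrho)+\mathsf d(\alpha*\gamma_t,\varrho*\gamma_t)\le C\varepsilon .
\]

It remains to bound $\mathsf d(\alpha*\gamma_t,\alpha)$. Let $g_t$ be the function whose Fourier transform is $(1-e^{-tu})/(e^u-1)$, with $u=|\omega|^2/2$. Then $\gamma_1*(\gamma_t-\gamma_0)=g_t*(\gamma_1-\gamma_0)$, and hence
\[
\alpha*\gamma_t-\alpha=-\dv J,\qquad J=(g_t*\kappa_0)*J_1+(\kappa*\gamma_t-\kappa)*J_2 .
\]
The family $(g_t)_{0<t\le1}$ is bounded in the Schwartz space, so $|g_t|\le C\kappa*\gamma_1$. By \eqref{eq:kappa}, both kernels in the formula for $J$ are bounded in absolute value by $C\kappa$. The infinitesimal form of \eqref{eq:Pi} now gives
\[
|\Pi'(y)J(y)|\le C\,\E\big[\kappa(y-\zeta)\,(1+|y-\zeta|)\,|\Pi'(\zeta)V|\big].
\]
The density of $\alpha$ is $\E[\kappa(y-\zeta)]$. Jensen's inequality and \eqref{eq:V} therefore give $\int|\Pi'J/\alpha|^r\,d\alpha\le C\varepsilon^r$.

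The measures $\alpha_u=(1-u)\alpha+u\,\alpha*\gamma_t$, $0\le u\le1$, solve the continuity equation with velocity $J/\alpha_u$. They satisfy $\alpha_u\ge c\alpha$ by \eqref{eq:kappa}. Applying (b) to their images under $\Pi$ gives $\mathsf d(\alpha*\gamma_t,\alpha)\le C\varepsilon$.
\end{proof}

The second proposition builds the approximating prior as the occupation measure of a diffusion.

\begin{prop}\label{prop:chase}
Let $0<h\le1$ and $\varepsilon=h^2+\sup_{s\le h}G_\mu(s)$. Then $\mathcal A_r(\mu,h^2)\le C\varepsilon$.
\end{prop}

\begin{proof}
Take a Brownian motion $B$ and an independent $\theta^0\sim\mu$. Define recursively
\[
Y_t=\theta^j+h\sigma(\theta^j)(B_t-B_j),\qquad j\le t<j+1,
\]
where $\theta^{j+1}\sim\mu$ is optimally coupled with $Y_{(j+1)-}$ using fresh randomness. Each jump of $Y$ has $L^r$ norm at most $\varepsilon$, and $W_r(Y_t,\theta)\le\varepsilon$ for all $t$. In particular, the Euclidean projection $\bar Y_t$ of $Y_t$ onto $\Delta$ satisfies $\|\bar Y_t-Y_t\|_r\le C\varepsilon$.

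For $0<\delta\le h^2$, let $\sigma_\delta(x)=\diag(f)-xf^{\mathsf T}$, where $f_i=x_i/\sqrt{x_i+\delta}$. This field is smooth near $\Delta$, and $|\sigma_\delta-\sigma|\le C\sqrt\delta$ on $\Delta$. Solve
\[
d\zeta_t=h\sigma_\delta(\zeta_t)\,dB_t+(\bar Y_t-\zeta_t)\,dt,\qquad\zeta_0=\theta^0 .
\]
The solution stays in $\Delta$. Indeed, the sum of its coordinates remains $1$. Also, the $i$th row of $\sigma_\delta(x)$ is $x_i$ times a smooth function, so each coordinate solves a linear equation with nonnegative forcing.

Let $m=\sup_t\|\zeta_t-Y_t\|_r$, which is finite. Variation of constants gives
\begin{align*}
\zeta_t-Y_t={}&\sum_{1\le j\le t}e^{j-t}(Y_{j-}-Y_j)+\int_0^te^{s-t}(\bar Y_s-Y_s)\,ds\\
&+h\int_0^te^{s-t}\big(\sigma_\delta(\zeta_s)-\sigma(\theta^{\lfloor s\rfloor})\big)\,dB_s .
\end{align*}
By \eqref{eq:sigma}, the difference of matrices in the last integral has $L^{2r}$ norm at most $C(h+\sqrt m)$. The Burkholder--Davis--Gundy and Minkowski inequalities give $m\le C\varepsilon+Ch(h+\sqrt m)$. Hence $m\le C\varepsilon$.

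Let $T$ be independent and uniform on $[0,1/\delta]$. As $\delta\to0$, take a limit point in law $(\zeta,D)$ of the bounded pairs $(\zeta_T,(\zeta_T-\bar Y_T)/h^2)$. It\^o's formula on $[0,1/\delta]$, multiplied by $\delta$, gives in the limit
\[
\E[L\phi(\zeta)]=\E[\nabla\phi(\zeta)\cdot D].
\]
So the law $\nu$ of $\zeta$ satisfies $h^2I_r(\nu)\le h^2\|D\|_r\le C\varepsilon$. Moreover $W_r(\nu,\mu)\le m+\varepsilon\le C\varepsilon$ in the limit, by mixing couplings over $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $h=n^{-1/2}$. The lower bound follows from \eqref{eq:G} and Propositions \ref{prop:scales} and \ref{prop:chase}.

For the upper bound, take any $\nu$ and couple it optimally with $\mu$, at distance $w=W_r(\mu,\nu)$. By \eqref{eq:sigma}, $|\sigma(x)-\sigma(y)|\le C|x-y|^{1/2}$. Using the same $Z$ for both priors, and then Proposition \ref{prop:drift}(i), we get
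\[
G_\mu(h)\le2w+Ch\sqrt w+G_\nu(h)\le C\big(w+h^2+h^2I_r(\nu)\big).
\]
Take the infimum over $\nu$ and use \eqref{eq:G}.

For the last assertion, put $\beta=\E[1-|\theta|^2]$. Testing \eqref{eq:disp} with $|x|^2$ gives $\int(1-|x|^2)\,d\nu\le CI_r(\nu)$. Hence $\beta\le C(W_r(\mu,\nu)+I_r(\nu))$ for every $\nu$, and so $\mathcal A_r(\mu,1/n)\ge c\beta/n$. The same lower bound holds for $W_r(\bar X_n,\theta)$, by \eqref{eq:finite}. If $\beta>0$, the terms $1/n$ can therefore be absorbed. If $\beta=0$, then $\mu$ is carried by the vertices and both quantities vanish.
\end{proof}

\end{document}
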